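# Profinite λ-terms and parametricity, by one induction on types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Gool, Melliès and Moreau proved that a family of λ-definable elements of the finite standard models is natural along partial surjections exactly when it is parametric in the sense of Reynolds. This identifies their two definitions of profinite λ-term. We give a simpler proof of the equivalence. It is a single induction on types, and it uses neither λ-terms nor the fundamental lemma of logical relations. As a result, the equivalence holds for all families, definable or not.

## 1 Introduction

In this paper, we give a short proof of the parametricity theorem for profinite λ-terms, Theorem B of van Gool, Melliès and Moreau [4]. That theorem compares two ways of saying that elements chosen in different finite models are uniform. We first recall what they are.

### Finite models and logical relations

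Simple types are built from a base type $o$ using $\Rightarrow$. A finite set $Q$, possibly empty, interprets them as follows: $⟦o⟧_Q=Q$, and $⟦B\Rightarrow C⟧_Q$ is the set of all functions from $⟦B⟧_Q$ to $⟦C⟧_Q$. A relation $R\subseteq Q_1\times Q_2$ extends to *logical relations* $⟦A⟧_R\subseteq ⟦A⟧_{Q_1}\times ⟦A⟧_{Q_2}$, given by $⟦o⟧_R=R$ and

$$
\varphi_1\;⟦B\Rightarrow C⟧_R\;\varphi_2
\quad\iff\quad
\varphi_1(a_1)\;⟦C⟧_R\;\varphi_2(a_2)\ \text{ whenever }\ a_1\;⟦B⟧_R\;a_2 .
$$

We write $\Lambda\langle A\rangle$ for the set of closed terms of type $A$ modulo $\beta\eta$. Such a term $M$ has its usual interpretation $⟦M⟧_Q\in ⟦A⟧_Q$, and elements of this form are called *definable*.

### Profinite λ-terms and Reynolds parametricity

A *partial surjection* $f:S\twoheadrightarrow Q$ is a relation which is the graph of a surjective partial function. A *family* $\theta$ of type $A$ selects an element $\theta_Q\in ⟦A⟧_Q$ for each finite set $Q$. It is

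- *natural* if $\theta_S\;⟦A⟧_f\;\theta_Q$ for every partial surjection $f:S\twoheadrightarrow Q$;
- *parametric* if $\theta_{Q_1}\;⟦A⟧_R\;\theta_{Q_2}$ for every relation $R\subseteq Q_1\times Q_2$.

The *profinite λ-terms* of [4] are the points of a projective limit, recalled in §4. Concretely, they are the natural families of definable elements.

**Theorem B** ([4]). *At every simple type, the profinite λ-terms are exactly the parametric families of definable elements.*

### From defining terms to realizers

The proof in [4, §§2–4] has four steps.

1. An induction on types shows that $⟦A⟧_f$ is a partial surjection whenever $f$ is one.
2. An induction on terms gives the fundamental lemma of logical relations.
3. Together, these show that a term defining $\theta_Q$ also defines $\theta_{Q'}$ when $|Q'|\le |Q|$.
4. Given $R\subseteq Q_1\times Q_2$, one chooses a term defining the component of $\theta$ at the larger set, and applies the fundamental lemma again.

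Our observation is that the induction of step 1 proves the whole theorem if it is run on small sets of elements rather than on single elements. We present $R$ as a span of partial surjections $Q_1\twoheadleftarrow S\twoheadrightarrow Q_2$. The induction then says that, at every type, two elements are related exactly when they come from a common element over $S$, which we call a realizer. For a natural family, $\theta_S$ is such a realizer. Steps 2, 3 and 4 disappear from the argument, and so does the hypothesis of definability.

**Theorem B′.** *At every simple type, a family is natural if and only if it is parametric.*

We do not assume the result of step 1, which is a special case of our induction. The fundamental lemma keeps one role, outside the proof of the equivalence: it shows that the maps in the projective limit of [4] are well defined.

### Related works

Logical relations and parametricity are due to Plotkin [10] and Reynolds [11]. The induction of step 1 goes back to Friedman [2], and ours is modelled on it. Moreau and Nguyễn [9] give a direct proof of that step in a more general categorical setting. Shortening it leaves steps 2–4 in place, and the resulting argument is the simplest earlier proof of Theorem B that we know. The theory of profinite λ-terms is developed further in [6, 7] and in Moreau's thesis [8], which we have not consulted.

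The shape of Lemma 2.2 below is that of consistency in the function space of Scott's information systems [13], and the word "coherent" is borrowed from Girard [3]. Realizing consistent finite data by a single functional is also the theme of the Kleene–Kreisel density theorem, see Berger [1]. Logical relations do not compose in general, see Honsell and Sannella [5], and Lemma 2.4 provides a case in which they do. We use no result from these works. What we claim as new is the application of this pattern to Theorem B, and the resulting Theorem B′.

### Overview of the paper

The induction is carried out in §2 and yields Theorem B′ in §3. These two sections contain the entire argument. In §4 we check that the definition of [4] is well posed, and read off Theorem B. For completeness, §5 derives the two other named results of [4], Theorems A and C. We conclude in §6.

## 2 Coherent sets and realizable sets

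In this section we fix finite sets $Q_1,Q_2$ and a relation $R\subseteq Q_1\times Q_2$. For each type $A$, form the disjoint union

$$X_A \;=\; ⟦A⟧_{Q_1}+⟦A⟧_{Q_2}.$$

We call its elements *points* and its two summands *sides*. For $U\subseteq X_{B\Rightarrow C}$ and $V\subseteq X_B$, application on each side gives a set

$$U\cdot V\;=\;\{\varphi(a)\mid \varphi\in U \text{ and } a\in V \text{ lie on the same side}\}\;\subseteq\; X_C .$$

**Definition 2.1.** A subset of $X_A$ is *coherent* if it is empty, a singleton, or a pair of points on opposite sides related by $⟦A⟧_R$.

The next lemma restates the definitions of equality and of relatedness for functions.

**Lemma 2.2.** *A set $U\subseteq X_{B\Rightarrow C}$ is coherent if and only if $U\cdot V$ is coherent for every coherent $V\subseteq X_B$.*

*Proof.* If $U$ and $V$ are coherent, then $U\cdot V$ has at most one point on each side. If it has two points, then $U$ and $V$ are related pairs, hence so is $U\cdot V$.

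Conversely, letting $V$ range over singletons shows that two functions of $U$ on the same side are equal. Letting $V$ range over related pairs shows that two functions of $U$ on opposite sides are related. ∎

Now fix also a finite set $S$ and relations $f_i\subseteq S\times Q_i$ for $i=1,2$.

**Definition 2.3.** An element $z\in ⟦A⟧_S$ *realizes* a point $x$ on side $i$ if $z\;⟦A⟧_{f_i}\;x$. It realizes a set $U\subseteq X_A$ if it realizes every point of $U$. A set is *realizable* if it has a realizer.

**Lemma 2.4.** *If the coherent sets and the realizable sets coincide at type $o$, then they coincide at every type.*

*Proof.* Assume that they coincide at $B$ and at $C$, and let $U\subseteq X_{B\Rightarrow C}$.

Suppose that $z$ realizes $U$. Every coherent $V\subseteq X_B$ has a realizer $c$. Then $z(c)$ realizes $U\cdot V$, which is therefore coherent. By Lemma 2.2, $U$ is coherent.

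Suppose that $U$ is coherent. For each $c\in ⟦B⟧_S$, the set $V_c$ of all points realized by $c$ is realizable, hence coherent. By Lemma 2.2, $U\cdot V_c$ is coherent, so we may choose a realizer of it and call it $z(c)$. If $\varphi\in U$ and $c$ realizes a point $a$ on the side of $\varphi$, then $z(c)$ realizes $\varphi(a)$. This says that the function $z$ realizes $U$. ∎

## 3 Naturality and parametricity

To apply Lemma 2.4, we let the coherent sets of base type be their own realizers.

**Theorem B′.** *At every simple type, a family is natural if and only if it is parametric.*

*Proof.* A parametric family is natural, since partial surjections are relations.

Let $\theta$ be a natural family of type $A$, and let $R\subseteq Q_1\times Q_2$. Take for $S$ the set of coherent subsets of $X_o=Q_1+Q_2$, and for $x$ on side $i$ put

$$s\;f_i\;x\quad\iff\quad x\in s .$$

A subset of $X_o$ is realizable exactly when it is contained in a coherent set, that is, when it is coherent. So Lemma 2.4 applies.

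Each $f_i$ is a partial surjection, because a coherent set has at most one point on each side and every singleton is coherent. By naturality, $\theta_S$ realizes the pair $\{\theta_{Q_1},\theta_{Q_2}\}\subseteq X_A$. This pair is therefore coherent, which means that $\theta_{Q_1}\;⟦A⟧_R\;\theta_{Q_2}$. ∎

**Remark 3.1.** Product and unit types may be added. A subset of $X_{B\times C}$ is coherent exactly when its two projections are, and the same holds for realizability. At the unit type, every set is both coherent and realizable. So Lemma 2.4 extends to these types, and with it Theorem B′.

## 4 Profinite λ-terms

We now match natural families with the projective limit used in [4]. Two known facts are needed for that limit to make sense. The first is a special case of Lemma 2.4.

**Proposition 4.1.** *If $f:S\twoheadrightarrow Q$ is a partial surjection, then so is $⟦A⟧_f$ for every type $A$.*

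*Proof.* If $S$ is empty, then $f$ is the identity of $\varnothing$, and every $⟦A⟧_f$ is an identity relation by extensionality of functions.

Otherwise take $Q_1=Q$, $f_1=f$ and $Q_2=\varnothing$, with $R$ and $f_2$ empty. At type $o$, the coherent sets and the realizable sets are both the subsets of $Q$ with at most one element. By Lemma 2.4, every element of $⟦A⟧_Q$ has a realizer, and no two distinct elements of $⟦A⟧_Q$ share one. ∎

**Lemma 4.2** (fundamental lemma). *For all $M\in\Lambda\langle A\rangle$ and $R\subseteq Q_1\times Q_2$, we have $⟦M⟧_{Q_1}\;⟦A⟧_R\;⟦M⟧_{Q_2}$.*

*Proof.* We show by induction on open terms that pointwise related environments give related values. For a variable, this is the assumption. For an application, related functions send related arguments to related values. For an abstraction, extend the two environments by an arbitrary related pair and apply the induction hypothesis to the body. ∎

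Let $D_Q\subseteq ⟦A⟧_Q$ be the set of definable elements. By these two facts, for each $f:S\twoheadrightarrow Q$ the relation $⟦A⟧_f$ restricts to a surjective function

$$D_f:D_S\longrightarrow D_Q,\qquad ⟦M⟧_S\longmapsto ⟦M⟧_Q. \tag{1}$$

**Definition 4.3** ([4]). The space $\widehat\Lambda\langle A\rangle$ of *profinite λ-terms* of type $A$ is the limit of the finite discrete spaces $D_Q$ along all the maps $D_f$.

**Theorem B.** *At every simple type, the profinite λ-terms are exactly the parametric families of definable elements.*

*Proof.* A point of the limit is a family of definable elements with $D_f(\theta_S)=\theta_Q$ for all $f:S\twoheadrightarrow Q$. Since $D_f$ is the restriction of $⟦A⟧_f$, this condition is naturality. Apply Theorem B′. ∎

## 5 Regular languages and profinite words

Theorems A and C of [4] follow directly from (1), as we now check. Note that a partial surjection $S\twoheadrightarrow Q$ exists whenever $|S|\ge |Q|$.

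Following Salvati [12], let $\mathrm{Reg}_Q\langle A\rangle$ be the Boolean algebra of inverse images of subsets of $⟦A⟧_Q$ under $M\mapsto ⟦M⟧_Q$. Let $\mathrm{Reg}\langle A\rangle$ be the union of these algebras.

**Theorem A.** *Every partial surjection $S\twoheadrightarrow Q$ yields an inclusion $\mathrm{Reg}_Q\langle A\rangle\subseteq \mathrm{Reg}_S\langle A\rangle$. These inclusions form a directed system of Boolean algebras with colimit $\mathrm{Reg}\langle A\rangle$.*

*Proof.* By (1), $⟦M⟧_Q$ is a function of $⟦M⟧_S$, which gives the inclusion. The algebras thus form a chain of subalgebras of $\wp(\Lambda\langle A\rangle)$, and their union is a subalgebra. Compatible homomorphisms out of the members of a chain glue to a unique homomorphism out of its union, so the union is the colimit. ∎

For an alphabet $\Sigma=\{a_1,\dots,a_n\}$, let $\mathrm{Church}_\Sigma$ be the type with $n$ arguments of type $o\Rightarrow o$, one argument of type $o$, and result $o$. We identify $\Sigma^*$ with $\Lambda\langle \mathrm{Church}_\Sigma\rangle$ through the standard Church bijection

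$$a_{i_1}\cdots a_{i_k}\;\longmapsto\;\lambda a_1\dots\lambda a_n.\lambda c.\;a_{i_k}(\cdots(a_{i_1}c)).$$

The space $\widehat{\Sigma^*}$ of profinite words is the limit of the quotients $\Sigma^*/\phi$, where $\phi$ ranges over the congruences of finite index.

**Theorem C.** *The spaces $\widehat\Lambda\langle \mathrm{Church}_\Sigma\rangle$ and $\widehat{\Sigma^*}$ are homeomorphic.*

*Proof.* Write $u\equiv_Q v$ when $⟦u⟧_Q=⟦v⟧_Q$. This holds exactly when $u$ and $v$ induce the same map $Q\to Q$ in every deterministic automaton with state set $Q$. Thus $\equiv_Q$ is a congruence of finite index. Its quotient is $D_Q$, and the maps (1) are the canonical maps between these quotients.

Every congruence $\phi$ of finite index contains some $\equiv_Q$. Indeed, take $Q=\Sigma^*/\phi$, let letters act by right multiplication, and start from the class of the empty word. The congruences $\equiv_Q$ therefore form a chain which is cofinal for refinement, and the two limits agree. ∎

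## 6 Conclusion

We have shown that natural families and parametric families coincide for a reason internal to the finite standard models: coherent sets and realizable sets agree at every type as soon as they agree at the base type. Definability remains part of the notion of profinite λ-term, and it ties that notion to regular languages in Theorems A and C. It plays no part in the passage from naturality to parametricity.

## References

[1] U. Berger. Total sets and objects in domain theory. *Annals of Pure and Applied Logic* 60 (1993), 91–117.

[2] H. Friedman. Equality between functionals. In *Logic Colloquium*, Lecture Notes in Mathematics 453, Springer, 1975, 22–37.

[3] J.-Y. Girard. Linear logic. *Theoretical Computer Science* 50 (1987), 1–101.

[4] S. van Gool, P.-A. Melliès and V. Moreau. Profinite lambda-terms and parametricity. *MFPS 2023*, ENTICS 3. arXiv:2301.12475.

[5] F. Honsell and D. Sannella. Prelogical relations. *Information and Computation* 178 (2002), 23–43.

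[6] P.-A. Melliès and V. Moreau. A cartesian closed fibration of higher-order regular languages. *LICS 2026*, LIPIcs 380, 73:1–73:25.

[7] V. Moreau. Profinite trees, through Lawvere theories and the λ-calculus. arXiv:2402.13086.

[8] V. Moreau. *A topological and fibrational approach to higher-order automata*. PhD thesis, Université Paris Cité, 2025.

[9] V. Moreau and L. T. D. Nguyễn. Syntactically and semantically regular languages of λ-terms coincide through logical relations. *CSL 2024*, LIPIcs 288, article 40. arXiv:2308.00198.

[10] G. D. Plotkin. Lambda-definability in the full type hierarchy. In *To H. B. Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism*, Academic Press, 1980, 363–373.

[11] J. C. Reynolds. Types, abstraction and parametric polymorphism. In *Information Processing 83*, 1983, 513–523.

[12] S. Salvati. Recognizability in the simply typed lambda-calculus. *WoLLIC 2009*, LNCS 5514, 48–60.

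[13] D. S. Scott. Domains for denotational semantics. *ICALP 1982*, LNCS 140, 577–613.
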